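\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[ruled]{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}{Problem}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cost}{\operatorname{cost}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\up}[2]{\lceil #1\rceil_{#2}}

\title{A short proof of the near-linear time approximation scheme for $(k,\ell)$-median clustering under discrete Fr\'echet distance}
\author{Claude}
\date{Autonomous unpublished manuscript}

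\begin{document}
\maketitle

\begin{abstract}
In the $(k,\ell)$-median problem, $n$ time series of complexity $m$ are to be served by $k$ centers of complexity $\ell$ at minimum total discrete Fr\'echet distance. Driemel, H\"ockendorff, Psarros and Sohler proved that, for constant $\ell$ and $\eps$ and arbitrary $k$, a $(1+\eps)$-approximation can be found in time $O(nm\log^2m+n\log^{10}n)$, by a reduction to $k$-median in doubling metrics. We give a much shorter reduction. Each time series is replaced by a table of its rounded distances to nearby grid points, and a counting argument shows that these tables form a doubling space. The running time becomes $O(nm+n\log^{10}n)$, and the same proof works in every fixed ambient dimension.
\end{abstract}

\section{Introduction}

Center based clustering summarizes a data set by $k$ representatives. Under the $k$-median objective, each element pays its distance to the closest representative. For time series, a natural choice of distance is the discrete Fr\'echet distance, which compares two sequences after aligning them in the best order-preserving way. To keep the representatives short, Driemel, Krivo\v{s}ija and Sohler~\cite{DKS16} proposed to bound their complexity by a parameter $\ell$. This gives the $(k,\ell)$-median problem.

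In metrics of bounded doubling dimension, $k$-median has a near-linear time approximation scheme, due to Cohen-Addad, Feldmann and Saulpic~\cite{CFS21}. It does not apply directly to $(k,\ell)$-median, because the doubling dimension of the input grows with its complexity $m$, and because there are infinitely many possible centers. Driemel, H\"ockendorff, Psarros and Sohler~\cite{DHPS25} overcame both obstacles and obtained a near-linear time approximation scheme for constant $\ell$ and $\eps$.

This paper gives a simpler proof of their theorem. Like the original, it ends with one call to the algorithm of~\cite{CFS21}. Everything else is derived here from elementary properties of the distance.

\subsection{Related work}

Earlier approximation schemes for the problem take time exponential in $k$~\cite{BDS20,NT20}. We know of two routes to near-linear time for arbitrary $k$.

The first is that of~\cite{DHPS25}. It replaces each input by a \emph{time series} of constant complexity that has almost the same distances to all centers. To this end it quantizes the values, encodes traversals by so-called $\ell$-profiles, shows that every set of profiles that occurs is realized by a short time series, and finds one by exhaustive search with a dynamic program that recognizes profiles. Driemel, H\"ockendorff, Psarros, Sohler and Yue~\cite{DHPSY26} later bounded the resulting complexity by $2^{O(\ell/\eps)^{2\ell+2}}$.

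The second route, also from~\cite{DHPSY26}, solves $k$-median whenever the candidate centers are doubling, and so covers curves in higher ambient dimension. It represents each client by its distances to a net of nearby centers, called proxies, and then extends the portal analysis and the dynamic program of~\cite{CFS21} to such clients.

Our tables are a rounded version of these proxies. The fact that a local net preserves distances (Lemma~\ref{lem:distortion}) is not new. Besides~\cite{DHPSY26}, it appears in the terminal spanners of Elkin and Neiman~\cite[Section~4]{EN18}, and stored distances to grid curves underlie the Fr\'echet distance oracles of~\cite{DPS19,FF23}. Counting rounded distance vectors is familiar from coreset constructions such as~\cite{CSS21}. Our candidate centers (Lemma~\ref{lem:candidates}) follow those of~\cite{DHPS25}, which build on~\cite{FFK23}. The step that we have not seen elsewhere is Lemma~\ref{lem:doubling}: after rounding, the tables themselves form a doubling space.

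\section{Technical Overview}

We prove the main theorem of~\cite{DHPS25} with a slightly better running time.

\begin{theorem}[Informal version of Theorem~\ref{thm:main}]
For constant $\ell$ and $\eps$, the $(k,\ell)$-median problem under discrete Fr\'echet distance can be approximated within a factor $1+\eps$, with probability at least $1-\eps$, in time $O(nm+n\log^{10}n)$.
\end{theorem}

\subsection{High level approach}

The algorithm of~\cite{CFS21} accepts any doubling metric, so the objects that we hand to it need not be time series. All that matters about an input $x$ is its distance to each possible center. We record these distances approximately in a table of constant size, and cluster the tables. In contrast to the first route, we never have to realize this information by a short time series, so profiles, their dynamic program and the search all disappear. In contrast to the second, we never look inside the algorithm of~\cite{CFS21}.

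\subsection{Dimension reduction}

Let $\Delta$ be, roughly, the distance from $x$ to the closest time series of complexity $\ell$. We take a grid whose width is a power of two close to $\eps\Delta$. The table of $x$ lists the grid points within distance about $\Delta/\eps$ of $x$, together with their distances to $x$, rounded to the same width.

Now look at a ball of radius about $r$. Tables with $\Delta$ much smaller than $r$ behave like time series of complexity $\ell$, and those are easy to cover. All other tables in the ball have the same $\Delta$ up to a constant factor and lie within $O(\Delta)$ of each other. Since the grids are nested, these tables are subsets of one set of constant size. Hence there are only constantly many of them, however many time series they represent.

\subsection{Additional results and limitations}

The proof carries over to curves in any fixed ambient dimension (Section~\ref{sec:higher}), a case for which~\cite{DHPSY26} use the second route. The constant hidden in our running time is triply exponential in $\ell\log(\ell/\eps)$, whereas theirs is doubly exponential. We neither use nor reprove the reduction to short time series of~\cite{DHPS25} or the coreset that they derive from it.

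\section{Preliminaries}

A \emph{time series} of \emph{complexity} $m$ is a vector $x\in\RR^m$. A \emph{traversal} of $x\in\RR^m$ and $y\in\RR^{m'}$ is a sequence of index pairs that leads from $(1,1)$ to $(m,m')$ by steps $(1,0)$, $(0,1)$ and $(1,1)$. The \emph{discrete Fr\'echet distance} $d(x,y)$ is the minimum, over all traversals, of the largest $|x_i-y_j|$ for a pair $(i,j)$ of the traversal.

It is standard that $d$ is a pseudo-metric and can be evaluated in time $O(mm')$~\cite{EM94}. We use three more properties, all immediate from the definition.
\begin{enumerate}
\item[(P1)] If $x$ and $y$ have the same complexity, then $d(x,y)\le\|x-y\|_\infty$.
\item[(P2)] Each entry of $x$ is within $d(x,y)$ of an entry of $y$, and vice versa.
\item[(P3)] $d(x,y)=0$ if and only if $x$ and $y$ agree after each run of equal entries is contracted.
\end{enumerate}

Throughout, $\ell\in\NN$ and an accuracy parameter $\eta\in(0,1/25]$ are constants, and $K=3/\eta^2$. We work on a real RAM that can round to integers and to powers of two. The latter operation is only a convenience (Remark~\ref{rem:model}).

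\subsection{The $(k,\ell)$-median clustering problem}

\begin{problem}
For a set $P\subset\RR^m$ of $n$ time series and $k\in\NN$, find $C\subset\RR^\ell$ with $|C|\le k$ that minimizes $\cost(C)=\sum_{x\in P}\min_{c\in C}d(x,c)$.
\end{problem}

We write $C^*$ for an optimal solution and $\OPT$ for its cost. Allowing shorter centers, or asking for exactly $k$ of them, makes no difference, since entries can be repeated and centers can be added.

\subsection{Grids and simplifications}

For $h>0$ let $G_h=(h\ZZ)^\ell$, and let $\up{\cdot}{h}$ round a number, or each entry of a vector, up to a multiple of $h$. By (P1), $d(y,\up{y}{h})\le h$. By (P2), if $d(a,g)\le th$, then each entry of $g$ is within $th$ of an entry of $a$. This gives the following bound.

\begin{observation}\label{obs:grid}
For $a\in\RR^\ell$ and $t\ge0$, at most $(\ell(2t+1))^\ell$ points $g\in G_h$ satisfy $d(a,g)\le th$. In particular, the set
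\[
N(a,h)=\{g\in G_h : d(a,g)\le Kh\}
\]
has constant size, and it can be listed in constant time.
\end{observation}

We also need a constant factor simplification. Such algorithms are known (see~\cite{DPS19}), and for constant $\ell$ the farthest-first rule of Gonzalez~\cite{G85} gives one in a few lines.

\begin{lemma}\label{lem:simplify}
For $x\in\RR^m$ one can compute in time $O(m)$ a time series $\tilde x\in\RR^\ell$ and the value $\Delta_x=d(x,\tilde x)$ such that, for all $y\in\RR^\ell$,
\[
\Delta_x\le 4\,d(x,y)\qquad\text{and hence}\qquad d(\tilde x,y)\le 5\,d(x,y).
\]
\end{lemma}

\begin{proof}
Let $a_1=x_1$, and for $i=1,\dots,\ell$ let $a_{i+1}$ be an entry of $x$ farthest from $\{a_1,\dots,a_i\}$. Put $A=\{a_1,\dots,a_\ell\}$, and let $\tilde x$ be an element of $A^\ell$ closest to $x$, found by trying all of them. Ties are broken by a fixed rule.

Let $s$ be the distance from $a_{\ell+1}$ to $A$. Then all entries of $x$ are within $s$ of $A$, and $a_1,\dots,a_{\ell+1}$ are pairwise at least $s$ apart. By (P2), two of them are within $d(x,y)$ of the same entry of $y$, so $s\le2d(x,y)$. By (P2) again, each entry of $y$ is within $3d(x,y)$ of $A$. By (P1), some element of $A^\ell$ is therefore within $3d(x,y)$ of $y$, and within $4d(x,y)$ of $x$.
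\end{proof}

\section{Dimension reduction}

In this section we map all time series, of all complexities, into one doubling space.

\begin{definition}[table]
Let $x$ be a time series. If $\Delta_x=0$, its \emph{table} is $T_x=\{(\tilde x,0)\}$. Otherwise, let $h_x$ be the number $2^i$, $i\in\ZZ$, with $\eta\Delta_x/2<h_x\le\eta\Delta_x$, and let
\[
T_x=\bigl\{\,(g,\up{d(x,g)}{h_x}) \;:\; g\in N(\tilde x,h_x)\,\bigr\}.
\]
Let $\TT$ be the set of all tables. Put $\rho(T,T)=0$ and, for distinct $T,T'\in\TT$,
\[
\rho(T,T')=\min\{\,w+d(g,g')+w' \;:\; (g,w)\in T,\ (g',w')\in T'\,\}.
\]
\end{definition}

A table is just a nonempty finite subset of $\RR^\ell\times\RR$. It does not remember where it came from, so time series with equal tables become the same point of $\TT$.

Every $(g,w)\in T_x$ satisfies $w\ge d(x,g)$. This has two consequences. First,
\begin{equation}\label{eq:lower}
d(x,z)\le\rho(T_x,T_z)\qquad\text{whenever } T_x\ne T_z.
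\end{equation}
Second, any two pairs $(g_1,w_1),(g_2,w_2)$ of the same table satisfy $d(g_1,g_2)\le w_1+w_2$, so that
\[
w+d(g,g')+w'\le\bigl(w+d(g,g_1)+w_1\bigr)+\bigl(w_2+d(g_2,g')+w'\bigr)
\]
for all $(g,w)$ and $(g',w')$. Thus $\rho$ obeys the triangle inequality and is a pseudo-metric.

\begin{lemma}\label{lem:distortion}
For every time series $x$ and every $y\in\RR^\ell$,
\[
d(x,y)\le\rho(T_x,T_y)\le(1+22\eta)\,d(x,y).
\]
If $\Delta_x=0$, in particular if $x\in\RR^\ell$, then $\rho(T_x,T_y)=d(x,y)$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:simplify} we have $d(y,\tilde y)=0$, so $T_y=\{(\tilde y,0)\}$. This settles the case $\Delta_x=0$. Let $\Delta_x>0$ and $h=h_x$. All pairs $(g,w)\in T_x$ have $w\ge\Delta_x/4>0$, so $T_x\ne T_y$, and \eqref{eq:lower} gives the lower bound.

Consider any $u\in\RR^\ell$ with $d(\tilde x,u)\le\Delta_x/\eta$. The point $g=\up{u}{h}$ lies in $N(\tilde x,h)$, because $d(\tilde x,g)\le 2h/\eta^2+h\le Kh$. Therefore
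\[
\rho(T_x,T_y)\le d(x,g)+h+d(g,y)\le d(x,u)+d(u,y)+3h,
\]
where $3h\le3\eta\Delta_x\le12\eta\,d(x,y)$. If $d(\tilde x,y)\le\Delta_x/\eta$, we take $u=y$ and are done. Otherwise $\Delta_x<\eta\,d(\tilde x,y)\le5\eta\,d(x,y)$, and we take $u=\tilde x$, for which
\[
d(x,u)+d(u,y)\le d(x,y)+2\Delta_x\le(1+10\eta)\,d(x,y).\qedhere
\]
\end{proof}

The next lemma is the heart of the proof.

\begin{lemma}\label{lem:doubling}
There is a constant $M=O(\ell/\eta^2)^{\ell+1}$ such that, for every $r>0$, a set of tables with pairwise distances in $(r,4r]$ has at most $(37\ell)^\ell+2^M$ elements.
\end{lemma}

\begin{proof}
It suffices to consider finite sets. For each table in the set, choose one time series that has this table. By \eqref{eq:lower}, any two chosen time series $x,z$ satisfy $d(x,z)\le4r$. Call a chosen $x$ \emph{small} if $\Delta_x\le r/8$, and \emph{large} otherwise.

\emph{Small time series.} If $x$ is small, then $\rho(T_x,T_{\tilde x})\le2\Delta_x\le r/4$ by Lemma~\ref{lem:distortion}. For distinct small $x$ and $z$, the triangle inequalities for $\rho$ and $d$ give
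\[
r/2<\rho(T_{\tilde x},T_{\tilde z})=d(\tilde x,\tilde z)\le4r+r/4 .
\]
Hence the grid points $\up{\tilde x}{r/4}$ of the small $x$ are distinct, and for a fixed small $z$ they all lie within $18\cdot r/4$ of $\tilde z$. By Observation~\ref{obs:grid} there are at most $(37\ell)^\ell$ of them.

\emph{Large time series.} Let $z$ be a large time series with minimum $\Delta_z$, and put $h=h_z$. Every large $x$ satisfies $d(x,\tilde z)\le4r+\Delta_z\le33\Delta_z$. By Lemma~\ref{lem:simplify}, $\Delta_z\le\Delta_x\le132\Delta_z$, and so $h_x\in\{h,2h,4h,\dots,256h\}$. Since $\Delta_x\le Kh_x$ and $\Delta_z\le Kh$, every pair $(g,w)\in T_x$ satisfies
\begin{align*}
w&\in h\ZZ, & 0\le w&\le\Delta_x+Kh_x+h_x\le768Kh,\\
g&\in G_h, & d(\tilde z,g)&\le33\Delta_z+w\le801Kh.
\end{align*}
The final bounds do not depend on $x$. By Observation~\ref{obs:grid}, they leave at most
\[
M=(768K+1)\,(\ell(1602K+1))^\ell
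\]
possible pairs. The tables of the large time series are distinct sets of such pairs, so there are at most $2^M$ of them.
\end{proof}

Recall that a space has \emph{doubling dimension} at most $D$ if, for all $r>0$, each ball of radius $2r$ is covered by $2^D$ balls of radius $r$.

\begin{theorem}\label{thm:reduction}
Every subspace of $(\TT,\rho)$ has doubling dimension $O(\ell/\eta^2)^{\ell+1}$. The table of $x\in\RR^m$ can be computed in time $O(m)$, and $\rho$ can be evaluated in constant time.
\end{theorem}

\begin{proof}
In a ball of radius $2r$ of the subspace, take a maximal set of tables with pairwise distances greater than $r$. The balls of radius $r$ around them cover the given ball, and Lemma~\ref{lem:doubling} bounds their number. By Observation~\ref{obs:grid}, tables have constant size, so computing $T_x$ takes one application of Lemma~\ref{lem:simplify} and constantly many evaluations of $d(x,\cdot)$.
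\end{proof}

\section{Near Linear Time Approximation Scheme for $(k,\ell)$-Median}

It remains to restrict the centers to a small finite set.

\subsection{Computing Candidate Centers}

We use the sets $N(\tilde x,h)$ again, now for $O(\log n)$ widths $h$. To locate these widths, a crude estimate of $\OPT$ is enough, and single linkage on the real line provides one.

\begin{lemma}\label{lem:estimate}
In time $O(nm+n\log^2n)$ one can compute a number $L\le9\,\OPT$ and a solution of cost at most $\ell n^2L$.
\end{lemma}

\begin{proof}
Sort the at most $\ell n$ values that occur in the simplifications $\tilde x$, $x\in P$. For $t\ge0$, cut the sorted list at all gaps longer than $t$, and \emph{snap} each entry of each $\tilde x$ to the smallest value of its piece. Let $\nu(t)$ be the number of snapped time series, where those at distance zero count as one. By (P3), $\nu(t)$ can be computed by sorting. As $t$ grows, pieces only merge. So $\nu$ is non-increasing, changes only at gap lengths, and ends at $1$. Binary search over $0$ and the gap lengths thus finds the least $t$ with $\nu(t)\le k$. Put $L=t+\sum_{x\in P}\Delta_x$.

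Snapping moves an entry by at most $\ell nt$. Hence the $\nu(t)\le k$ snapped time series form a solution of cost at most $\sum_{x\in P}(\Delta_x+\ell nt)\le\ell n^2L$.

If distinct $x,z\in P$ are served by the same $c\in C^*$, then $d(\tilde x,\tilde z)\le5d(x,c)+5d(z,c)\le5\,\OPT$. At threshold $5\,\OPT$, the entries paired by an optimal traversal of $\tilde x$ and $\tilde z$ therefore snap to equal values. It follows that $\nu(5\,\OPT)\le k$, and so $t\le5\,\OPT$. Finally, $\sum_{x\in P}\Delta_x\le4\,\OPT$ by Lemma~\ref{lem:simplify}.
\end{proof}

If $L=0$, the solution just found is optimal. Otherwise we define
\begin{equation}\label{eq:F}
H=\bigl\{2^i\eta L/n : i=0,1,\dots,\lceil\log_2(\ell n^3)\rceil\bigr\},
\qquad
F=\bigcup_{x\in P}\ \bigcup_{h\in H}N(\tilde x,h).
\end{equation}
By Observation~\ref{obs:grid}, $F$ has size $O(n\log n)$ and can be listed, with repetitions, in that time.

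\begin{lemma}\label{lem:candidates}
There is a set $C'\subseteq F$ with $|C'|\le k$ and $\cost(C')\le(1+11\eta)\,\OPT$.
\end{lemma}

\begin{proof}
Let $c\in C^*$ serve at least one input. Let $z\in P$ be closest to $c$ and put $R=d(z,c)$, so that $R\le\OPT\le\ell n^2L$. Then there is a smallest $h\in H$ with $h\ge\eta R$, and it satisfies $h\le2\eta R+\eta L/n$. The point $c'=\up{c}{h}$ belongs to $F$, because $d(\tilde z,c')\le5R+h\le(5/\eta+1)h\le Kh$. Every $x\in P$ has $d(x,c)\ge R$, and therefore
\[
d(x,c')\le d(x,c)+h\le(1+2\eta)\,d(x,c)+\eta L/n .
\]
Let $C'$ consist of these points $c'$. Summing over $P$ gives $\cost(C')\le(1+2\eta)\OPT+\eta L$, and $L\le9\,\OPT$.
\end{proof}

\subsection{Putting Everything Together}

In the metric $k$-median problem one is given clients with multiplicities and a set of candidates. The task is to select at most $k$ candidates so that the total distance from the clients to their closest selected candidates is minimum.

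\begin{theorem}[{\cite[Theorem~1]{CFS21}}]\label{thm:cfs}
Let $0<\eta<1/3$. Suppose that clients and candidates together form an $N$-point metric space of doubling dimension $D$, that distances are available in constant time, and that multiplicities lie in $\{1,\dots,N\}$. Then a randomized algorithm finds, with probability at least $1-2\eta$, a $(1+\eta)$-approximate $k$-median solution in time $2^{(1/\eta)^{O(D^2)}}N\log^4N+2^{O(D)}N\log^9N$.
\end{theorem}

Multiplicities are treated in Section~2.4 of the arXiv version of~\cite{CFS21}.

\begin{algorithm}
\caption{Approximation scheme for input $P\subset\RR^m$, $k$, $\ell$, $\eps$}\label{alg:main}
\begin{algorithmic}[1]
\State $\eta\gets\eps/80$
\State Run Lemma~\ref{lem:estimate}, and return its solution if $L=0$
\State Compute $F$ by \eqref{eq:F}, and the tables of all elements of $P$ and $F$
\State Apply Theorem~\ref{thm:cfs} to the clients $(T_x)_{x\in P}$ and the candidates $(T_y)_{y\in F}$ under $\rho$
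\State \Return a set $C\subseteq F$ with one time series for each selected candidate
\end{algorithmic}
\end{algorithm}

Two routine steps bring line~4 into the format of Theorem~\ref{thm:cfs}. First, we merge tables at distance zero and add up their multiplicities. Such tables are either equal, or of the form $\{(y,0)\}$ and $\{(y',0)\}$ with $d(y,y')=0$, so by (P3) sorting finds them. Second, we add $n$ distinct constant time series to $F$, so that no multiplicity exceeds the number of points.

\begin{theorem}\label{thm:main}
Fix $\eps\in(0,1/2]$ and $\ell\in\NN$. For every set $P$ of $n$ real-valued time series of complexity $m$ and every $k\in\NN$, Algorithm~\ref{alg:main} runs in time
\[
O(nm+n\log^{10}n)
\]
and, with probability at least $1-\eps$, returns a set $C\subset\RR^\ell$ with $|C|\le k$ and $\cost(C)\le(1+\eps)\,\OPT$.
\end{theorem}

\begin{proof}
Lines 2 and 3 and the merging take time $O(nm+n\log^2n)$. The instance in line~4 has $O(n\log n)$ points. By Theorem~\ref{thm:reduction}, its doubling dimension and the time per distance are constant, so Theorem~\ref{thm:cfs} solves it in time $O(n\log^{10}n)$.

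This call succeeds with probability at least $1-2\eta\ge1-\eps$. In that case, Lemma~\ref{lem:distortion} and the set $C'$ of Lemma~\ref{lem:candidates} give
\begin{align*}
\cost(C)&\le\sum_{x\in P}\min_{c\in C}\rho(T_x,T_c)
\le(1+\eta)\sum_{x\in P}\min_{c\in C'}\rho(T_x,T_c)\\
&\le(1+\eta)(1+22\eta)(1+11\eta)\,\OPT .
\end{align*}
The factor is at most $e^{34\eta}\le2^{\eps}\le1+\eps$.
\end{proof}

\begin{remark}\label{rem:model}
Rounding to powers of two need not be a primitive operation. After line~2, scale the input so that $L=1$, and use $\tilde x$ as the client in place of $x$ whenever $\Delta_x<\eta/n$. All remaining nonzero values $\Delta_x$ lie in $[\eta/n,1]$, so each $h_x$ is found by $O(\log n)$ halvings. The replacement changes the cost of every solution by at most $\eta L\le9\eta\,\OPT$. The final factor is then at most $(1+\eta)(1+22\eta)(1+29\eta)\le e^{52\eta}$, which is still at most $2^\eps$.
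\end{remark}

\section{Higher ambient dimension}\label{sec:higher}

The distance $d$ is defined in the same way for sequences of points in Euclidean space $\RR^p$, and (P1)--(P3) remain true, with $\max_i\|x_i-y_i\|_2$ in (P1). We recover the following result of~\cite{DHPSY26} for constant parameters.

\begin{corollary}
For every fixed $p$, Theorem~\ref{thm:main} also holds for inputs and centers with entries in $\RR^p$.
\end{corollary}

\begin{proof}
Use the grids $G_h=((h/p)\ZZ^p)^\ell$ for centers, and round distances to multiples of $h$ as before. The grids are still nested, and rounding to $G_h$ still moves a sequence by at most $h$. The count in Observation~\ref{obs:grid} becomes $(\ell(2pt+1)^p)^\ell$, which only changes the constant bounds on the table size and the doubling dimension. In Lemma~\ref{lem:estimate}, sort and snap each of the $p$ coordinates separately, with a common threshold $t$. An entry then moves by at most $p\ell nt$, so we replace $\ell n^2$ by $p\ell n^2$, and $\ell n^3$ by $p\ell n^3$ in \eqref{eq:F}. No other step uses that the entries are real numbers.
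\end{proof}

\section{Conclusions}

Rounded distance tables reduce $(k,\ell)$-median under discrete Fr\'echet distance to $k$-median in a doubling metric, using little more than the triangle inequality and a count of grid points. The price is a doubling dimension exponential in $\ell$. We leave open whether a reduction that uses~\cite{CFS21} only as a black box can match the dependence on $\ell$ and $\eps$ obtained in~\cite{DHPSY26}.

\begin{thebibliography}{99}

\bibitem{BDS20}
K.~Buchin, A.~Driemel, and M.~Struijs.
On the hardness of computing an average curve.
In \emph{Proc.\ SWAT}, 2020.

\bibitem{CFS21}
V.~Cohen-Addad, A.~E. Feldmann, and D.~Saulpic.
Near-linear time approximation schemes for clustering in doubling metrics.
\emph{Journal of the ACM}, 68(6), 2021. arXiv:1812.08664.

\bibitem{CSS21}
V.~Cohen-Addad, D.~Saulpic, and C.~Schwiegelshohn.
A new coreset framework for clustering.
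In \emph{Proc.\ STOC}, 2021.

\bibitem{DHPS25}
A.~Driemel, J.~H\"ockendorff, I.~Psarros, and C.~Sohler.
A near-linear time approximation scheme for $(k,\ell)$-median clustering under discrete Fr\'echet distance.
arXiv:2508.07008, 2025.

\bibitem{DHPSY26}
A.~Driemel, J.~H\"ockendorff, I.~Psarros, C.~Sohler, and D.~Yue.
Near linear time approximation schemes for clustering of partially doubling metrics.
arXiv:2603.24336, 2026.

\bibitem{DKS16}
A.~Driemel, A.~Krivo\v{s}ija, and C.~Sohler.
Clustering time series under the Fr\'echet distance.
In \emph{Proc.\ SODA}, 2016. arXiv:1512.04349.

\bibitem{DPS19}
A.~Driemel, I.~Psarros, and M.~Schmidt.
Sublinear data structures for short Fr\'echet queries.
arXiv:1907.04420, 2019.

\bibitem{EM94}
T.~Eiter and H.~Mannila.
Computing discrete Fr\'echet distance.
Technical Report CD-TR 94/64, TU Wien, 1994.

\bibitem{EN18}
M.~Elkin and O.~Neiman.
Near isometric terminal embeddings for doubling metrics.
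In \emph{Proc.\ SoCG}, 2018. arXiv:1802.07967.

\bibitem{FF23}
A.~Filtser and O.~Filtser.
Static and streaming data structures for Fr\'echet distance queries.
\emph{ACM Transactions on Algorithms}, 2023. arXiv:2007.10898.

\bibitem{FFK23}
A.~Filtser, O.~Filtser, and M.~J. Katz.
Approximate nearest neighbor for curves: simple, efficient, and deterministic.
\emph{Algorithmica}, 85, 2023.

\bibitem{G85}
T.~F. Gonzalez.
Clustering to minimize the maximum intercluster distance.
\emph{Theoretical Computer Science}, 38:293--306, 1985.

\bibitem{NT20}
A.~Nath and E.~Taylor.
$k$-Median clustering under discrete Fr\'echet and Hausdorff distances.
In \emph{Proc.\ SoCG}, 2020.

\end{thebibliography}

\end{document}
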